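\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\tr{{\rm tr}}

\begin{document}
\title{Finite 2-distance transitive graphs of prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the connected $2$-distance transitive graphs of girth $3$ and prime valency $p$. Such a graph exists only if $p\equiv1\pmod4$, and it is then the Taylor extension of the Paley graph of order $p$. This was previously known under the stronger hypothesis of $2$-geodesic transitivity. In girth $4$ we exhibit infinitely many $2$-distance transitive graphs of prime valency that are not $2$-arc transitive, and we show that every such graph satisfies $c_2<\sqrt{2(p-1)}$.
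\end{abstract}

\noindent{\bf Keywords:} 2-distance transitive graph; 2-geodesic transitive graph; prime valency; Taylor graph

\section{Introduction}

All graphs considered are finite, simple and undirected. A \emph{$2$-arc} is a triple $(v,u,w)$ in which $v$ and $w$ are distinct neighbours of $u$. It is a \emph{$2$-geodesic} if $v$ and $w$ are non-adjacent. A non-complete arc transitive graph is \emph{$2$-arc transitive}, \emph{$2$-geodesic transitive} or \emph{$2$-distance transitive} if its automorphism group is transitive on the $2$-arcs, the $2$-geodesics or the ordered pairs of vertices at distance $2$, respectively. Each of these properties implies the next. The first two are equivalent in girth at least $4$, and all three in girth at least $5$. In a $2$-distance transitive graph, $c_2$ denotes the number of common neighbours of two vertices at distance $2$.

Devillers, Jin, Li and Praeger \cite{DJLP} proved that a connected $2$-geodesic transitive graph of prime valency is either $2$-arc transitive or one of the graphs $T(p)$ defined below. Less is known under $2$-distance transitivity. Corr, Jin and Schneider \cite{CJS} dealt with valency at most $5$. They also showed that, in girth $4$ and prime valency $p$, a graph that is not $2$-arc transitive has $c_2\le(p-1)/2$. Jin, Koolen and Lv \cite{JKL} proved that the icosahedron is the only locally primitive $2$-distance transitive graph of valency at most $8$ that is not $2$-arc transitive. This settles the primes $p\le7$. Here we consider all primes.

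\begin{defi}
{\rm (a) For a prime $p\equiv1\pmod4$, the graph $T(p)$ has vertices $x^+$ and $x^-$ for $x\in F_p\cup\{\infty\}$. Its edges are $\{\infty^\pm,x^\pm\}$ for $x\in F_p$, together with $\{x^\pm,y^\pm\}$ when $x-y$ is a nonzero square and $\{x^\pm,y^\mp\}$ when $x-y$ is a non-square.

(b) For a prime $p\equiv7\pmod8$, let $C\le F_2^p$ be a binary quadratic residue code of dimension $(p+1)/2$. Put $Q(p)=\Cay(F_2^p/C,\{e_i+C\mid i\in F_p\})$, where the $e_i$ are the standard basis vectors.}
\end{defi}

The graph $T(p)$ is the Taylor extension of the Paley graph, and it represents the class called $\mathcal C(p)$ in \cite{DJLP}. It is a $2$-geodesic transitive antipodal double cover of $K_{p+1}$, and $T(5)$ is the icosahedron. Our main result reaches the conclusion of \cite{DJLP} without assuming transitivity on $2$-geodesics.

\begin{theo}\label{main}
Let $\Gamma$ be a connected non-complete graph of prime valency $p$ and girth $3$. Then $\Gamma$ is $2$-distance transitive if and only if $p\equiv1\pmod4$ and $\Gamma\cong T(p)$.
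\end{theo}

In view of \cite{DJLP} and \cite{JKL}, one might hope that every connected $2$-distance transitive graph of prime valency is $2$-arc transitive or isomorphic to some $T(p)$. Our second result shows that this is false, and restricts the exceptions.

\begin{theo}\label{four}
{\rm (a)} For each prime $p\equiv7\pmod8$ with $p\ge31$, the graph $Q(p)$ has valency $p$ and girth $4$, and is $2$-distance transitive but not $2$-arc transitive.

{\rm (b)} Let $\Gamma$ be a connected $2$-distance transitive graph of prime valency $p$ and girth $4$ that is not $2$-arc transitive. Then $c_2$ is even and $c_2<\sqrt{2(p-1)}$. The vertex stabiliser is a Frobenius group $Z_p{:}Z_m$, where $m$ is odd or $m=(p-1)/2$.
\end{theo}

Theorem \ref{four} is not a classification. The graphs $Q(p)$ have $c_2=2$, and we do not know whether $c_2>2$ can occur in part (b).

Our proofs bound the order of the graph by $p^2$, using eigenvalues, and then apply the classification of finite simple groups. The eigenvalue arguments start from the Euclidean representations and Terwilliger's local eigenvalue bound in \cite[Section 4.4]{BCN}, extended to $2$-walk-regular graphs in \cite{CDKP}. The group theory follows the normal quotient method of Praeger \cite{Pr}.

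\section{Preliminaries}

We write $\Gamma(v)$ and $\Gamma_2(v)$ for the sets of vertices at distance $1$ and $2$ from $v$, and put $\Gamma(v,w)=\Gamma(v)\cap\Gamma(w)$. We need three results from the literature.

\begin{lemma}{\rm(Hanson and Petridis \cite{HP})}\label{hp}
Let $K$ be a proper subgroup of $F_p^*$, and let $X\subseteq F_p$ satisfy $X-X\subseteq K\cup\{0\}$. Then $|X|(|X|-1)\le|K|$.
\end{lemma}

\begin{lemma}{\rm(Taylor \cite{Ta})}\label{taylor}
A nontrivial two-graph with a $2$-transitive automorphism group is the Paley two-graph on $q+1$ points, where $q\equiv1\pmod4$ is a prime power, or has $q^3+1$, $2^{2i}$ $(i\ge2)$, $2^{2i-1}\pm2^{i-1}$ $(i\ge3)$, $176$ or $276$ points.
\end{lemma}

\begin{lemma}{\rm(Doob and Cvetkovi\'c \cite{DC})}\label{dc}
A connected regular graph with least eigenvalue greater than $-2$ is a complete graph or an odd cycle.
\end{lemma}

The next lemma is read off from the orders of the finite simple groups \cite{Atlas}.

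\begin{lemma}\label{simple}
If $T$ is a nonabelian simple group, $p\ge17$ is a prime dividing $|T|$, and $|T|<p^4/3$, then $T\cong PSL(2,q)$ for some $q$.
\end{lemma}
{\bf Proof.} Alternating groups have $|T|\ge p!/2$, and the sporadic groups are excluded by inspection. For a group of Lie type over $F_q$, either $p\mid q$ or $p$ divides a cyclotomic factor in the order formula. For $PSL(3,q)$ we have $q\ge5$ and $p\le(q^2+q+1)/\gcd(3,q-1)$, so
\[|T|/p^4\ge q^3(q^2-1)(q-1)/(q^2+q+1)^3>1/3.\]
For $PSU(3,q)$, $PSp(4,q)$ and $Sz(q)$, the prime $p$ is at most $q^2-q+1$, $q^2+1$ and $2q$ respectively, and again $|T|>p^4/3$. The same comparison excludes the remaining families with a wider margin. $\Box$

\medskip

From now on, except in the proof of Theorem \ref{four}(a), $\Gamma$ is a connected $2$-distance transitive graph of prime valency $p$ that is not $2$-arc transitive, and $G=\Aut\,\Gamma$. Thus $p$ is odd and $\Gamma$ has girth $3$ or $4$. Let $a$ be the number of common neighbours of two adjacent vertices, and put $b=p-1-a$ and $\mu=c_2$.

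\begin{lemma}\label{stab}
The stabiliser $G_v$ is faithful on $\Gamma(v)$, and $G_v=P_v{:}Z_m<AGL(1,p)$ with $|P_v|=p$. For $w\in\Gamma_2(v)$, the group $G_{v,w}$ is cyclic of order $s$ dividing $m$. With $d=m/s$ and $t=b/m$, we have
\[|\Gamma_2(v)|=pd,\qquad b=d\mu,\qquad \mu=ts,\]
and $G$ has exactly $t$ orbits on $2$-geodesics.
\end{lemma}
{\bf Proof.} If $\mu=p$, then $\Gamma$ is complete multipartite with parts of size $b+1$ dividing $p$. Then $\Gamma=K_{p,p}$, which is $2$-arc transitive. So $\mu<p$.

By Burnside's theorem \cite[Theorem 3.5B]{DM}, $G_v$ induces a proper subgroup of $AGL(1,p)$ on $\Gamma(v)$. Suppose that the kernel $K_v$ is nontrivial. By connectivity and arc transitivity, it acts nontrivially on $\Gamma(u)$ for each $u\in\Gamma(v)$, so it fixes only the point $v$ of $\Gamma(u)$. Hence $a=0$, the girth is $4$, and $\mu\ge2$. Take $u'\in\Gamma_2(u)$ and distinct $v,w\in\Gamma(u,u')$. Then $\langle K_v,K_w\rangle$ fixes $u'$ and is transitive on $\Gamma(u)$, giving the contradiction $\mu=p$.

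So $K_v=1$, and only the identity fixes a $2$-arc. For $w\in\Gamma_2(v)$, the group $G_{v,w}$ preserves a proper nonempty subset of $\Gamma(v)$, so it lies in a cyclic complement to $P_v$. The remaining statements follow by counting. $\Box$

\medskip

We identify $\Gamma(v)$ with $F_p$, so that $G_v$ consists of the maps $x\mapsto hx+y$ with $y\in F_p$ and $h\in H$, where $H\le F_p^*$ has order $m$. We call $h$ the \emph{multiplier} of this map. The graph induced on $\Gamma(v)$ is $\Sigma=\Cay(F_p,S)$, where $|S|=a$ and $S$ is a union of cosets of $\pm H$.

\begin{lemma}\label{invol}
Suppose that $m$ is even and $t\ge2$. Then $t=2$, $s$ is even and $a\le2m$. An involution that interchanges two adjacent vertices and fixes a common neighbour fixes exactly two common neighbours.
\end{lemma}
{\bf Proof.} Let $z$ be an involution fixing a vertex $u$, acting on $\Gamma(u)$ as $x\mapsto-x$. For $x\ne0$, let $F(x)$ be the number of vertices other than $u$ that are fixed by $z$ and adjacent to $x$. These vertices are also adjacent to $-x$.

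The vertex $0$ contributes $a$ to $\sum F(x)$. Each vertex of $\Gamma_2(u)$ is fixed by exactly one of the $p$ involutions of $G_u$ if $s$ is even, and by none if $s$ is odd. So $z$ fixes $d$ or $0$ vertices of $\Gamma_2(u)$, respectively. Hence $\sum F(x)\le a+b=p-1$ if $s$ is even, and $\sum F(x)=a$ if $s$ is odd.

If the cyclic group $G_{x,-x}$ has even order, then its involution commutes with $z$ and fixes no vertex of $\Gamma(x,-x)$, so $F(x)$ is odd. This applies to the $a$ elements $x$ adjacent to $-x$, and it applies to all $x\neq0$ if $s$ is even. Consequently $F(x)=1$ for all $x\ne0$ if $s$ is even. If $s$ is odd, then $F(x)=0$ whenever $x$ and $-x$ are non-adjacent.

Now let $v,w$ be at distance $1$ or $2$. Each vertex of $\Gamma(v,w)$ is fixed by an involution interchanging $v$ and $w$, and there are at most $|G_{v,w}|$ such involutions. If $s$ is odd, this gives $\mu\le s$, contrary to $t\ge2$. So $s$ is even, and it gives $\mu\le2s$ and $a\le2m$. $\Box$

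\medskip

Let $A$ be the adjacency matrix of $\Gamma$, and let $E$ be the orthogonal projection onto the eigenspace of an eigenvalue $\theta$. For $i=0,1,2$, the entries of $E$ at pairs of vertices at distance $i$ have a common value $E_i$, and $E_0>0$. From $AE=\theta E$ we get
\begin{equation}\label{cos}
\theta E_0=pE_1,\qquad \theta E_1=E_0+aE_1+bE_2.
\end{equation}

\section{Graphs of small order}

Let $L=\langle P_v\mid v\in V\Gamma\rangle$, a normal subgroup of $G$. Vertices joined by a walk of even length lie in the same $L$-orbit. So $L$ is transitive if $\Gamma$ is not bipartite, and otherwise its orbits are the two biparts. Let $n$ be the length of an $L$-orbit.

\begin{propo}\label{small}
Suppose that $p\ge17$, $n<p^2$ and $nm<p^3/3$. Then one of the following holds.
\begin{itemize}
\item[{\rm(i)}] $d=1$.
\item[{\rm(ii)}] $n\ge(p-1)(p-2)/2$, and either $p=2^f+1$, or $p=2^f-1$ with $m$ even and $m\le2f$.
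\item[{\rm(iii)}] $G$ has a normal subgroup $M\cong F_q^+$ that is regular on each $L$-orbit. Here $q=\ell^k$ with $\ell$ prime, $k$ is odd and is the order of $\ell$ modulo $p$, and $m\mid k$. Moreover $G_v\le\Gamma L(1,q)$, and $P_v$ acts as the subgroup $U\le F_q^*$ of order $p$.
\end{itemize}
\end{propo}
{\bf Proof.} Put $P=P_v$. Among the normal subgroups of $G$ contained in $L$ that are intransitive on the $L$-orbits, let $N$ be maximal. If two neighbours of $v$ lay in one $N$-orbit, then by primitivity all of them would, and $N$ would be transitive on the $L$-orbits. So the neighbours of $v$ lie in $p$ distinct $N$-orbits. Hence $N_v=1$ and $|N|\le n/p<p$. Every element of order $p$ therefore centralises $N$, and $N\le Z(L)$.

Let $M/N$ be a minimal normal subgroup of $G/N$ contained in $L/N$. Then $M$ is transitive on the $L$-orbits, so $L=ML_v$. Since $L$ is generated by elements of order $p$, it follows that $L=MP$.

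\smallskip
\emph{Case 1: $p\nmid|M|$.} Then $M_v$ is a normal $p'$-subgroup of $G_v$, so $M_v=1$ and $|M|=n$. Also $M=[M,P]$, again because $L$ is generated by elements of order $p$.

If $M/N$ is nonabelian, then $P$ normalises each of its fewer than $p$ simple factors, and induces a coprime automorphism of order $p$ on one of them. This factor is then of Lie type over a field of order at least $2^p$, contradicting $n<p^2$.

So $M/N$ is an elementary abelian $\ell$-group. It is a sum of nontrivial irreducible $P$-modules, each of order greater than $p$. Hence it is irreducible, of order $q=\ell^k$, where $k$ is the order of $\ell$ modulo $p$. If $k$ is even, then $p$ divides $\ell^{k/2}+1$ and $\ell^{k/2}<p$. So $p=2^{k/2}+1$ and (ii) holds.

If $k$ is odd, then the module $M/N$ is not self-dual, so the $P$-invariant commutator map $M/N\times M/N\to N$ is trivial. Thus $M$ is abelian, and $M=[M,P]$ gives $N\le C_M(P)=1$. The normaliser of $P$ in $GL(k,\ell)$ is $\Gamma L(1,q)$. As $G_v/P$ acts faithfully on $P$, it embeds in $\Aut\,F_q$, and (iii) holds.

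\smallskip
\emph{Case 2: $p\mid|M|$.} If $M/N$ is abelian, then $L$ is nilpotent, and hence is a $p$-group. This is impossible because $p<n<p^2$. So $M/N\cong T^j$ with $T$ nonabelian simple and $p\mid|T|$. By Sylow's theorem $|T|>p^2>n$. So $M_v\ne1$, whence $P\le M$ and $L=M$. Since $|L|\le npm<p^4/3$, we have $j=1$, and $T\cong PSL(2,q)$ by Lemma \ref{simple}.

Suppose that $p\nmid q$. Then $p\mid q\pm1$ and the normaliser in $T$ of a subgroup of order $p$ is dihedral, so $|L_v|\le2p$. If $q\ge2p-1$, then $n\ge q(q^2-1)/(4p)>p^2$, a contradiction. So $q=p\pm1=2^f$, and $n\ge|T|/(2p)\ge(p-1)(p-2)/2$. If $p=2^f-1$, then $n<p^2$ forces $|L_v|=2p$, so $m$ is even. Also $m\le2f$, since $|\Aut\,T:T|=f$. Thus (ii) holds.

Suppose that $p\mid q$. Then $q=p$, since $|T|<p^4/3$. The group $L$ is perfect, so it is $SL(2,p)$ or $PSL(2,p)$. For $u\in\Gamma(v)$, the groups $P_u$ and $P_v$ are distinct Sylow subgroups of $L$. Put $D=N_L(P_u)\cap N_L(P_v)$. The automorphisms of $L$ that normalise both $P_u$ and $P_v$ are the $p-1$ diagonal automorphisms. They centralise $D$ and act faithfully on $P_v$.

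If $\Gamma$ is bipartite, then it is the incidence graph of the cosets of $L_u=P_uL_{u,v}$ and $L_v=P_vL_{u,v}$, where $L_{u,v}\le D$. All diagonal automorphisms then act on $\Gamma$, giving the contradiction $m=p-1$. So $L$ is transitive. Since $P_v$ is transitive on the other $p$ Sylow subgroups, some $w\in\Gamma_2(v)$ has $P_w=P_u$. As $N_L(P_u)=P_uD$, we have $w=u^x$ for some $x\in D$. The group $G_{u,v}$ centralises $x$, so it fixes $w$. Hence $s=m$ and (i) holds. $\Box$

\section{Proof of Theorem \ref{main}}

In this section $\Gamma$ has girth $3$, so $a>0$ and $n=|V\Gamma|$.

\begin{lemma}\label{done}
If $t=1$ or $d=1$, then $p\equiv1\pmod4$ and $\Gamma\cong T(p)$.
\end{lemma}
{\bf Proof.} For $t=1$ this is the classification in \cite{DJLP}. Let $d=1$. Then $|\Gamma_2(v)|=p$. As $n$ is even, $\Gamma$ has diameter at least $3$, so it is a Taylor graph by \cite[Theorem 1.5.5]{BCN}. The corresponding two-graph on the $p+1$ antipodal pairs is nontrivial, and $G$ is $2$-transitive on its points. The numbers $q^3$, $2^{2i}-1$, $(2^i\mp1)(2^{i-1}\pm1)$, $175$ and $275$ arising from Lemma \ref{taylor} are composite. So it is the Paley two-graph, and $\Gamma\cong T(p)$. $\Box$

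\medskip

For the remaining lemmas we assume that $t\ge2$ and $d\ge2$.

\begin{lemma}\label{six}
We have $a\ge6d$ and $|{\pm H}|\ge2d$. If $m$ is even, then $p=3m+1$ and $m\ge12$.
\end{lemma}
{\bf Proof.} \emph{Suppose that $m$ is even.} By Lemma \ref{invol}, $s$ is even, $b=2m$, $\mu=2s\le m$ and $a\in\{m,2m\}$. In particular $|H|\ge2d$.

If $a=2m$, then $S$ consists of two of the four cosets of $H$, so $\Sigma$ is self-complementary. Exactly $pab/2$ triples of vertices of $\Sigma$ span one or two edges, and half of these span two. So the $pb/2$ non-adjacent pairs have on average $a/2=m$ common neighbours in $\Sigma$. This is impossible, since each has at most $\mu-1$.

Thus $a=m=sd$ and $p=3m+1$, and it remains to exclude $s\in\{2,4\}$. We may take $S=H$. Write $4p=x^2+27y^2$ with $x\equiv1\pmod3$. By Gauss's formula for cubic cyclotomic numbers \cite[Chapter 2]{BEW}, the two kinds of non-adjacent pairs in $\Sigma$ have $(2p-4-x\pm9y)/18$ common neighbours in $\Sigma$. So, for $w\in\Gamma_2(v)$, the graph induced on $\Gamma(v,w)$ has a vertex of valency greater than
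\[\delta=(2p+5-2\sqrt p)/18.\]
If $8\mid m$, then $p\ge73$ and $\delta>7\ge\mu-1$, a contradiction.

So $8\nmid m$. For an edge $\{u,u'\}$, the cyclic group $G_{u,u'}$ is regular on $\Gamma(u,u')$. Let $z$ be an involution that interchanges $u,u'$ and fixes a common neighbour. By Lemma \ref{invol}, its centraliser in $G_{u,u'}$ has order $2$. As $8\nmid m$, it inverts $G_{u,u'}$. Hence any two vertices of $\Gamma(u,u')$ are interchanged by an element of $zG_{u,u'}$.

It follows that adjacent vertices of $\Gamma(v,w)$ lie in the same orbit of the setwise stabiliser of $\{v,w\}$. This group has order $2s$ and its point stabilisers in $\Gamma(v,w)$ have order $2$, so its orbits there have length $s$. Thus $\delta<s-1$. But $p\ge13$ and $\delta>1$ if $s=2$, while $p\ge37$ and $\delta>3$ if $s=4$. Therefore $s\ge6$.

\smallskip
\emph{Suppose that $m$ is odd.} Then $|{\pm H}|=2m$ divides $a$, and we are done unless $s=1$, $m=d\ge3$ and $a\in\{2m,4m\}$. Assume this. The group ${\rm Sym}(3)$ permutes the $a/m$ orbits of $G$ on ordered triangles. No transposition fixes one of them, since $|G_v|$ is odd. So the ${\rm Sym}(3)$-orbits have length $2$ or $6$, and hence all have length $2$. Thus cyclic rotation of an ordered triangle preserves its $G$-orbit.

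Use $G$ to transport the coordinates on one neighbourhood to all the others. For a $2$-arc $(x,y,z)$, let $\lambda(x,y,z)$ be the coset $(z-x)H$, computed in $\Gamma(y)$. This is a complete invariant of the $G$-orbit of the $2$-arc, and $\lambda(z,y,x)=-\lambda(x,y,z)$.

Fix a vertex $u$, and let $1\ne h\in H$. In $\Gamma(u)=F_p$, take $u'=0$, $v\in S$, $w=hv$ and $u''=v+w$. Then $u'\neq u''$, and both are adjacent to $v$ and $w$. We have $\lambda(u',u,v)=\lambda(w,u,u'')=vH$, so rotation gives
\[\lambda(u,u',v)=-vH,\qquad\lambda(u,u'',w)=vH.\]
The element of $G_{u,u'}$ with multiplier $h$ on $\Gamma(u)$ maps $v$ to $w$. The element of $G_{u,u''}$ with multiplier $h$ on $\Gamma(u)$ maps $w$ to $v$. By arc transitivity, these elements have the same multiplier $h'\ne1$ on $\Gamma(u')$ and $\Gamma(u'')$ respectively. Hence
\[\lambda(v,u',w)=-(h'-1)vH=\lambda(v,u'',w).\]
So some element of $G_{v,w}$ maps $u'$ to $u''$. As $s=1$, the vertices $v$ and $w$ must be adjacent, that is, $(h-1)v\in S$.

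Thus $h-1$ lies in the proper subgroup $K=\{y\mid yS=S\}$ of $F_p^*$, which also contains $\pm H$. Lemma \ref{hp} with $X=H\cup\{0\}$ gives $m(m+1)\le|K|\le a\le4m$. So $m=3$ and $|K|=a=12$. Now $(h-1)^2=-3h$, whence $1=(h-1)^{12}=3^6$ in $F_p$, and $p$ divides $728$. This contradicts $p>a+1=13$. $\Box$

\medskip

We next bound $n$. Put
\[\alpha=a+1,\qquad c=\sqrt{2\alpha/\mu},\qquad\rho=\alpha/c=c\mu/2,\]
so that $p=\alpha+d\mu$ and $\alpha\ge6d+1\ge13$. Let $B$ be the sum of the identity matrix and the adjacency matrix of $\Sigma$. Its eigenvalues are $\alpha$ and the numbers $\eta_j=1+\sum_{x\in S}\exp(2\pi\sqrt{-1}\,jx/p)$ for $j\in F_p^*$. We have
\[\sum\eta_j=b,\qquad\sum\eta_j^2=\alpha b,\qquad\sum\eta_j^3=\tau\alpha b,\]
where the last equation defines $\tau$. Since $\eta_j$ is constant on the cosets of $\pm H$, Lemma \ref{six} gives $\eta_j^2\le\alpha b/(2d)=\rho^2$. In particular $\tau\le\rho$. Put
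\[g(x)=b+(\alpha+1-\mu)x-x^2,\qquad\gamma=\frac1{\alpha b}\sum\eta_j^2g(\eta_j).\]
For $w\in\Gamma_2(v)$, let $\nu$ be the average valency of the graph induced on $\Gamma(v,w)$. Let $e$ be the number of neighbours of $v$ at distance at most $2$ from $w$.

\begin{lemma}\label{local}
We have $\nu=\alpha(\alpha-\tau)/p$, $\ p/e\le1+\gamma/(\alpha\mu)$, and $\mu\ge5$.
\end{lemma}
{\bf Proof.} Let $Y$ be the $\Gamma(v)\times\Gamma_2(v)$ submatrix of $A$. Counting common neighbours of pairs in $\Gamma(v)$ gives $YY^T=g(B)+(\mu-1)J$, where $J$ is the all-ones matrix. The eigenvalue of $YY^T$ on the all-ones vector is $b\mu$. Hence
\[pb(1+\nu)=\tr(BYY^T)=\alpha b\mu+\sum\eta_jg(\eta_j)=b\big(p+\alpha(\alpha-\tau)\big).\]
Similarly $\tr(B^2YY^T)=\alpha b(\alpha\mu+\gamma)$. The $pd$ columns of $BY$ are equivalent under $G_v$, so each has squared norm $\alpha\mu(\alpha\mu+\gamma)/p$. Each has sum $\alpha\mu$ and at most $e$ nonzero entries, and the Cauchy--Schwarz inequality gives the bound on $p/e$.

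If $\mu\le4$, then $p<5\alpha/3$ and $\tau\le\sqrt{2\alpha}$. So $\nu>\frac35(\alpha-\sqrt{2\alpha})>4$, contradicting $\nu\le\mu-1$. $\Box$

\medskip

Let $\theta$ be the second largest eigenvalue of $\Gamma$, so $0\le\theta<p$. Put $\Theta=\theta+1$, $\varepsilon=\Theta/p$ and $\beta=\alpha/p$.

\begin{lemma}\label{eig}
The following inequalities hold:
\begin{gather}
\varepsilon\le1-\beta,\qquad\varepsilon(c-1)<1,\label{e1}\\
\nu\le\frac{\alpha\beta}{1+\varepsilon}+\frac{\beta(1-\beta)(1-\varepsilon)}{\varepsilon(1+\varepsilon)},\label{e2}\\
\varepsilon(3\mu-2-2\nu)\le(1-\beta)(\mu+2).\label{e3}
\end{gather}
\end{lemma}
{\bf Proof.} By (\ref{cos}), $E_0>E_1$ and $b(E_1-E_2)=\Theta(E_0-E_1)$. Let $f$ be a real vector with sum zero, supported on a set of diameter at most $2$. Then $f^TEf\ge0$ gives
\[b\,f^Tf+\Theta\,f^T(A+I)f\ge0.\]
Taking $f=\mu/2$ on $\{v,w\}$ and $f=-1$ on $\Gamma(v,w)$, where $w\in\Gamma_2(v)$, yields (\ref{e3}). Taking eigenvectors of $B$ yields Terwilliger's bound $b+\Theta\eta_j\ge0$.

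The graph $\Sigma$ is connected and non-complete, with valency at least $12$. By Lemma \ref{dc} some $\eta_j\le-1$, so $\Theta\le b$. Expanding $\sum(b+\Theta\eta_j)(\rho-\eta_j)\ge0$ gives $\Theta(\alpha-\rho)\le(p-1)\rho-b<p\rho$. This proves (\ref{e1}).

Finally, expand $\sum(b+\Theta\eta_j)(\eta_j-\kappa)^2\ge0$ and substitute $\tau\alpha=\alpha^2-p\nu$. The result is
\[\Theta p\nu\le\Theta(\alpha-\kappa)^2+\kappa^2(p-1)+(\alpha-2\kappa)b,\]
and $\kappa=\varepsilon\alpha/(1+\varepsilon)$ gives (\ref{e2}). $\Box$

\begin{lemma}\label{delta}
Put $\Delta=2p+\alpha+de-(d+3)\Theta$. Then $\Delta\ge0$, and $\Delta>d^2$ if $\alpha\ge6\mu$.
\end{lemma}
{\bf Proof.} \emph{Case 1: $\alpha\ge4\mu$.} Here $c\ge2\sqrt2$, so $2\rho\le\alpha-\mu$ and $g$ is increasing on $(-\infty,\rho]$. Thus $\gamma\le g(\rho)$, and Lemma \ref{local} gives
\[\frac pe\le\frac12+\frac d\alpha+\frac c2-\frac1c+\frac1{c\mu}<\frac c2+\frac23-\frac4{5c}.\]
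The right side is less than $c-1$ for $c\ge2\sqrt2$, and less than $(c-1)/1.1$ for $c\ge\sqrt{12}$. By (\ref{e1}), $\Theta<p/(c-1)<2p/3$, so $\Delta>d(e-\Theta)>0$.

If $\alpha\ge6\mu$, then $c\ge\sqrt{12}$ and $e-\Theta>p/(10(c-1))$. From $\mu>\nu\ge\alpha^2(1-1/c)/p$ we get $p>\alpha c(c-1)/2>3dc(c-1)$. Hence $e-\Theta>0.3cd>d$, and $\Delta>d^2$.

\smallskip
\emph{Case 2: $\alpha<4\mu$.} We first show that $\gamma\le3\alpha\mu/4$. Suppose that $\alpha\ge\mu-1$. The inequality $3(\alpha+1-\mu)^2\le\mu(7\alpha+2)$ holds at $\alpha=\mu-1$. It also holds at $\alpha=4\mu-1$, because $\mu\ge5$. By convexity it holds in between, so
\[\gamma\le b+\frac{(\alpha+1-\mu)^2}4\le\frac{(\alpha-1)\mu}6+\frac{(7\alpha+2)\mu}{12}=\frac{3\alpha\mu}4.\]
Suppose that $\alpha<\mu-1$. The number $\nu$ is also the average number of common neighbours in $\Sigma$ of two non-adjacent vertices, so $b\nu\le a(a-1)<\alpha^2$. By Lemma \ref{local}, $-\tau<\alpha^2/b$. Hence
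\[\gamma\le b+(\alpha+1-\mu)\tau<b+\alpha^2/d<\alpha\mu\left(\tfrac16+\tfrac12\right).\]
In both cases it follows that $e\ge4p/7$.

Assume that $\Delta<0$. Then
\begin{equation}\label{b1}
\varepsilon>\frac47+\frac{2/7+\beta}{d+3}.
\end{equation}
So the last term of (\ref{e2}) is less than $1/8$, and (\ref{e3}) gives
\[3\varepsilon-\frac{9\varepsilon}{4\mu}-\frac{c^2\beta\varepsilon}{1+\varepsilon}<(1-\beta)\Big(1+\frac2\mu\Big).\]
Now $1/\mu=d/b<\beta/(6(1-\beta))$, while $\varepsilon\le1-\beta$ and $c<1+1/\varepsilon$ by (\ref{e1}). Substituting these bounds, and using $d=\frac{c^2}2(\frac1\beta-1)$, we obtain
\begin{equation}\label{b2}
\beta>\frac{3\varepsilon-1}{17/24+1/\varepsilon},\qquad d<\frac12\Big(1+\frac1\varepsilon\Big)^2\Big(\frac1\beta-1\Big).
\end{equation}
Since $\varepsilon>4/7$, (\ref{b2}) gives $\beta>0.29$ and $d\le9$. Then (\ref{b1}) gives $\varepsilon>0.619$. Applying (\ref{b2}) again, $\beta>0.368$ and $d\le5$. Now (\ref{b1}) gives $\varepsilon>0.65>1-\beta$, contrary to (\ref{e1}). $\Box$

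\begin{lemma}\label{order}
We have $n<p(d+2)^2$ and $n<p^2$.
\end{lemma}
{\bf Proof.} Every real vector $f$ satisfies $f^TAf\le\theta f^Tf+(p-\theta)(\sum_xf(x))^2/n$. Let $f$ be $2$ on $\Gamma(v)$, $1$ on $\Gamma_2(v)$ and $0$ elsewhere. The graph induced on $\Gamma_2(v)$ has valency $e-\mu$, so
\[4(p-1)+de-b-(d+4)\theta\le(p-\theta)p(d+2)^2/n.\]
The left side equals $(p-\theta)+\Delta+d-1$. As $0<p-\theta\le p$ and $\Delta\ge0$, we deduce that
\[n<\frac{p^2(d+2)^2}{p+\Delta}\le p(d+2)^2.\]
If $\alpha<6\mu$, then $\mu>d$ and $p>6d+d^2$. Otherwise $p+\Delta>6d+d^2$ by Lemma \ref{delta}. In both cases $p+\Delta>(d+2)^2$, so $n<p^2$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} The graph $T(p)$ is $2$-distance transitive by \cite{DJLP}. Conversely, let $\Gamma$ be $2$-distance transitive. By Lemma \ref{done}, it suffices to obtain a contradiction when $t\ge2$ and $d\ge2$.

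We have $p=\alpha+d\mu>11d$ and $m\le(p-1)/3$. So Proposition \ref{small} applies, by Lemma \ref{order}. By Lemma \ref{six}, either $m\ge3$ is odd, or $p=3m+1\ge37$. Hence $p-1$ is not a power of $2$. If $m$ is even and $p=2^f-1$, then $m=(2^f-2)/3>2f$. So case (iii) of the proposition holds.

As $n$ is even, $q=2^k$ and $\Gamma\cong\Cay(F_q,U)$. The integer $d$ divides $k$, so it is odd. Write $q=1+pi$. Then $i$ is odd and $i\ge1+d$, so by Lemma \ref{order},
\[d+2\le i<(d+2)^2.\]

The eigenvalues of $\Gamma$ other than $p$ are the sums over $U$ of the nontrivial additive characters of $F_q$. Each has multiplicity at least $p$, and their squares sum to $p(q-p)$. So each square is at most $q-p$. Counting closed walks of length $4$ now gives
\[q(p^2+pa^2+pd\mu^2)\le p^4+p(q-p)^2.\]
Since $a^2+d\mu^2=a^2+b^2/d\ge(p-1)^2/(d+1)$, it follows that $p^2/(d+1)<p^2/i+pi$. That is,
\begin{equation}\label{last}
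p<\frac{(d+1)i^2}{i-d-1}.
\end{equation}
The right side is convex in $i$, and is less than $(d+2)^3$ at both $i=d+2$ and $i=(d+2)^2$. Hence $p<(d+2)^3$ and $2^k<(k+2)^5$, so $k\le23$.

As $i>1$ and $k$ is the order of $2$ modulo $p$, the triple $(k,p,i)$ is one of
\begin{gather*}
(9,73,7),\quad(11,23,89),\quad(11,89,23),\quad(15,151,217),\\
(21,337,6223),\quad(23,47,178481),\quad(23,178481,47).
\end{gather*}
The conditions $d\mid k$, $d\ge3$, $11d<p<(d+2)^3$ and $i<(d+2)^2$ leave only $(9,73,7)$ with $d=3$. This violates (\ref{last}). $\Box$

\section{Proof of Theorem \ref{four}}

Corr, Jin and Schneider \cite{CJS} observed that a $2$-homogeneous group of coordinate permutations gives a $2$-distance transitive action on a cube. For part (a) we pass to a quotient of the cube that has no further symmetry. Coset graphs of this kind are studied in \cite{BDFP}.

\bigskip
\noindent{\bf Proof of Theorem \ref{four}.} (a) By the square root bound \cite[Chapter 16]{MS}, the minimum weight of $C$ is at least $\sqrt p>5$. So $Q(p)$ has valency $p$ and girth $4$. The vertices at distance $2$ from $C$ are the distinct cosets $e_i+e_j+C$ with $i\ne j$. The coordinate permutations $x\mapsto hx+y$, with $h$ a nonzero square, preserve $C$. They are transitive on unordered pairs, because $-1$ is a non-square. Hence $Q(p)$ is $2$-distance transitive.

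Say that an edge $\{x,x+e_i\}$ has direction $i$. Opposite edges of every $4$-cycle have the same direction. So an automorphism permutes the directions in the same way at adjacent vertices, and hence at all vertices. Since closed walks are mapped to closed walks, this permutation preserves $C$. Thus the vertex stabiliser is the permutation automorphism group of $C$. For $p>23$ the extended code has automorphism group $PSL(2,p)$, see \cite{KS,Hu}. So the stabiliser is $Z_p{:}Z_{(p-1)/2}$, and $Q(p)$ is not $2$-arc transitive.

\smallskip
(b) We use the notation of Section 2, with $a=0$ and $t=(p-1)/m\ge2$. If $m$ is odd, then $t$ is even. If $m$ is even, then $t=2$ and $s$ is even by Lemma \ref{invol}. Since $\mu=ts$ and $p-1=d\mu$, it remains to prove that $\mu<2d$.

Assume that $\mu\ge2d$. If $d=1$, then $\Gamma$ is $K_{p+1,p+1}$ minus a perfect matching by \cite[Theorem 1.1]{CJS}, and this graph is $2$-arc transitive. So $d\ge2$. Either $m$ is odd and $d\ge3$, or $4\mid\mu$. As $9$ is not prime, it follows that $\mu\ge6$ and $p\ge17$.

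Let $\theta\ne\pm p$ be an eigenvalue of $\Gamma$, and put $y=E_2/E_0$. By (\ref{cos}), $\theta^2=p(1+(p-1)y)$, so $y<1$. Let $w\in\Gamma_2(v)$. The Cauchy--Schwarz inequality for the form $E$, applied to the characteristic vectors of $\{v,w\}$ and $\Gamma(v,w)$, gives
\[(2\mu\theta/p)^2\le(2+2y)(\mu+\mu(\mu-1)y).\]
This is equivalent to $(1-y)(1-2\mu/p-(\mu-1)y)\ge0$. Hence $py\le(p-2\mu)/(\mu-1)<d-1$, and
\[\theta^2<\Lambda:=p+(p-1)(d-1).\]
Now $\tr A^2=|V\Gamma|\,p$ and $\tr A^4=|V\Gamma|\,p(p+(p-1)\mu)$, and exactly $|V\Gamma|/n$ eigenvalues equal $\pm p$. Therefore
\[p(p-1)(\mu-d+1)=\frac{\tr(A^4-\Lambda A^2)}{|V\Gamma|}\le\frac{p^2(p^2-\Lambda)}n<\frac{p^3(p-1)}n.\]
Since $\mu\ge2d$ and $\mu\ge6$, we obtain
\[n<\frac{p^2}{\mu-d+1}\le2pd\le\frac{p(p-1)}3.\]
So Proposition \ref{small} applies, and its cases (i) and (ii) are excluded. In case (iii), $m$ is odd and $q=1+pi$ with $i<2d$.

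Identify the $L$-orbit of $v$ with $F_q$, so that $v=0$. By Hilbert's Theorem 90, after rescaling we may assume that a complement to $P_v$ in $G_v$ is generated by a field automorphism $\sigma$. The set $\Gamma_2(v)$ consists of $d$ cosets of $U$, which form one $\sigma$-orbit in the cyclic group $F_q^*/U$ of order $i$. So $\sigma$ induces an automorphism of $Z_i$ of odd order at least $d\ge3$. As $|\Aut\,Z_i|$ is even, this gives $2d\le|\Aut\,Z_i|<i$, a contradiction. $\Box$

\end{document}
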